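\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Log canonical rings of $p$-adic manifolds]
{Failure of finite generation of the log canonical ring for $p$-adic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cla}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{topic}{}

\begin{document}

\begin{abstract}
We study two questions of the minimal model program for smooth proper rigid analytic spaces which are not assumed to be algebraic.

(a) Finite generation of the log canonical ring.

(b) Abundance for irregular manifolds.

For every prime $p$, we construct a $p$-adic fourfold with a smooth boundary divisor whose log canonical divisor is nef and whose log canonical ring is not finitely generated. We also show that, over $\mathbb Q_p(\sqrt p)$ and its complete extensions, finite generation holds for all log smooth pairs of dimension $n$ and Iitaka dimension $\kappa$ if and only if $\kappa\leq 1$ or $\kappa\geq n-1$. The construction passes through an irregular threefold whose canonical bundle is numerically trivial and of infinite order.
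\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fujino \cite{fujino} proved that the log canonical ring of an algebraic log canonical fourfold is finitely generated, and that abundance holds for irregular fourfolds. For klt pairs, finite generation in every dimension is due to \cite{bchm}. Both of Fujino's theorems are now special cases of the existence of good minimal models in characteristic zero (see \cite{openai} and \cite{hjl}; for compact K\"ahler pairs, see \cite{huliu}). For general compact complex manifolds, finite generation fails by an example of Wilson \cite{wilson}, which uses a family of complex tori with negative Hodge bundle.

This paper concerns the corresponding questions over a non-archimedean field. In several respects, every smooth proper $p$-adic rigid space behaves like a K\"ahler manifold. For instance, its Hodge--de Rham spectral sequence degenerates \cite{scholze}. One may therefore hope that its log canonical rings are always finitely generated. We show that they are not, and we find the exact range of dimensions and Iitaka dimensions in which they can fail to be so.

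Our results are about non-algebraic spaces. They do not improve on what is known for projective or K\"ahler varieties.

\begin{topic}[{\textbf{Finite generation of the log canonical ring}}]
Here is our main result. The terminology is explained in Section \ref{sec2}.

\begin{thm}[A counterexample in dimension four]\label{main}
Let $p$ be a prime number. There are a smooth proper geometrically connected rigid fourfold $X$ over $\mathbb Q_p(\sqrt p)$ and a smooth reduced divisor $B$ on $X$ with the following properties.
\begin{itemize}
\item[(i)] $K_X+B$ is the pullback of a nef and big divisor on a smooth projective surface under a smooth morphism with connected fibers. In particular, it is nef and $\kappa(X,K_X+B)=2$.
\item[(ii)] $K_X+B$ is not semi-ample.
\item[(iii)] The ring
$$
R(X,K_X+B)=\bigoplus_{m\geq 0}H^0(X,\mathcal O_X(m(K_X+B)))
$$
needs new generators in every positive degree.
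\end{itemize}
\end{thm}

Thus neither Fujino's finite generation theorem nor the semi-ampleness theorem of Fukuda \cite{fukuda}, on which it rests, extends to $p$-adic fourfolds. The next theorem shows that the dimension and the Iitaka dimension of this example are as small as possible.

\begin{thm}[The range of finite generation]\label{range}
Let $K$ be a complete non-archimedean field of characteristic zero.
\begin{itemize}
\item[(1)] Let $(X,B)$ be a log smooth pair of dimension $n$ over $K$. If $\kappa(X,K_X+B)\leq 1$ or $\kappa(X,K_X+B)\geq n-1$, then $R(X,K_X+B)$ is finitely generated. In particular, it is always finitely generated when $n\leq 3$.
\item[(2)] Assume that $K$ is an extension of $\mathbb Q_p(\sqrt p)$. For all integers $n,\kappa$ with $2\leq\kappa\leq n-2$, there is a log smooth pair $(X,B)$ of dimension $n$ over $K$ such that $K_X+B$ is nef, $\kappa(X,K_X+B)=\kappa$, and $R(X,K_X+B)$ is not finitely generated.
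\end{itemize}
\end{thm}

Part (1) uses the algebraic finite generation theorem. Its proof adapts arguments of Zariski \cite{zariski} for $\kappa=1$, and of Kodaira and Fujita \cite{fujita} for elliptic fibrations. The counterexamples do not use the minimal model program.
\end{topic}

\begin{topic}[{\textbf{Abundance for irregular manifolds}}]
The fourfold of Theorem \ref{main} is a $\mathbb P^1$-bundle over the following threefold.

\begin{thm}[An irregular threefold without pluricanonical forms]\label{irr}
For every prime $p$, there are an elliptic curve $C$ over $\mathbb Q_p(\sqrt p)$ and a smooth proper morphism $h:V\to C$ from a rigid threefold, with $h_*\mathcal O_V=\mathcal O_C$, such that
$$
\mathcal O_V(K_V)\simeq h^*M
$$
for a line bundle $M$ of degree zero and infinite order on $C$. In particular, $H^1(V,\mathcal O_V)\neq 0$, $K_V$ is numerically trivial, and $H^0(V,\mathcal O_V(mK_V))=0$ for every integer $m\neq 0$.
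\end{thm}

The threefold $V$ is the suspension, over a Tate curve, of an automorphism of a non-algebraic abeloid surface. Over $\mathbb C$, suspensions were used by Magn\'usson \cite{magnusson} to obtain flat canonical bundles of infinite order. Our surface is a non-algebraizable formal lift of a supersingular abelian surface. The idea of using non-algebraizable formal abelian schemes with a prescribed action on the Lie algebra appears in Petrov's counterexample to Hodge symmetry \cite{petrov}. The passage from $M$ to a ring which is not finitely generated follows Zariski's classical example \cite{zariski}.
\end{topic}

Sections \ref{sec3} and \ref{sec4} contain the counterexamples. Section \ref{sec5} proves Theorem \ref{range} (1) and does not depend on them.

Throughout, $K$ is a field of characteristic zero, complete for a nontrivial non-archimedean absolute value. We denote a projective variety and its analytification by the same letter.

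\section{Preliminaries}\label{sec2}

We fix the terminology and list the foundational results that we need.

\begin{defn}[Manifolds and pairs]
A {\em manifold} is a smooth proper geometrically connected rigid space over $K$. A {\em log smooth pair} $(X,B)$ consists of a manifold $X$ and a $\mathbb Q$-divisor $B=\sum b_EE$ with simple normal crossing support and $0\leq b_E\leq 1$. A {\em modification} of $X$ is a morphism of manifolds $X'\to X$ which is a composition of blow-ups.

A line bundle is {\em nef} (resp.~{\em numerically trivial}) if it has nonnegative (resp.~zero) degree on every proper curve.
\end{defn}

\begin{defn}[Log canonical ring]
We put
$$
R(X,K_X+B)=\bigoplus_{m\geq 0}R_m,\qquad
R_m=H^0(X,\mathcal O_X(mK_X+\lfloor mB\rfloor)).
$$
The {\em Iitaka dimension} $\kappa(X,K_X+B)$ is the largest dimension of the image of the meromorphic map defined by a nonzero $R_m$ with $m>0$. It is $-\infty$ if there is no such $m$.
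\end{defn}

\begin{rem}[Foundations]\label{found}
We use the following facts.
\begin{itemize}
\item[(a)] Proper direct images of coherent sheaves are coherent and commute with extension of the ground field. Proper morphisms have Stein factorizations, and they send closed analytic subsets to closed analytic subsets (see \cite{kiehl}, \cite[9.6.3]{bgr}, and \cite{conrad2}).
\item[(b)] GAGA holds for projective schemes over $K$ and over affinoid algebras (see \cite{conrad2}). In particular, closed analytic subspaces and finite covers of projective varieties are projective.
\item[(c)] Resolution of singularities and principalization of ideals hold for quasi-compact rigid spaces over $K$ (see \cite{temkin}).
\item[(d)] A proper morphism from a smooth space to a reduced space is smooth over a dense Zariski open subset of the target (see \cite[Section 2]{bh}).
\end{itemize}
For irreducible components, we refer to \cite{conrad1}.
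\end{rem}

\begin{defn}[Logarithmic order]\label{logorder}
Let $s$ be a nonzero meromorphic $m$-canonical form on a manifold $X$, where $m>0$. For a prime divisor $E$ on a modification of $X$, we put
$$
\ell_E(s)=\frac{\ord_E(s)}{m}+1.
$$
Then $s\in R_m$ if and only if $\ell_E(s)\geq 1-b_E$ for every prime divisor $E$ on $X$.

Logarithmic forms pull back to logarithmic forms. Hence every nonzero $s\in R_m$ satisfies
\begin{equation}\label{lc}
\ell_E(s)\geq 0
\end{equation}
for every prime divisor $E$ on every modification of $X$. It follows that the log canonical ring is unchanged if we replace $X$ by a modification and $B$ by the sum of its strict transform and the reduced exceptional divisor. We always choose the modification so that the new pair is log smooth.
\end{defn}

\begin{lem}\label{veronese}
Let $R=\bigoplus_{m\geq 0}R_m$ be a graded domain over $K$. If $R^{(d)}=\bigoplus_m R_{dm}$ is finitely generated for some $d>0$, then so is $R$.
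\end{lem}

\begin{proof}
Suppose that $N_i=\bigoplus_mR_{i+dm}$ contains a nonzero element $s$. Multiplication by $s^{d-1}$ identifies $N_i$ with an ideal of the Noetherian ring $R^{(d)}$. So $R=N_0\oplus\cdots\oplus N_{d-1}$ is a finite $R^{(d)}$-module.
\end{proof}

In Section \ref{sec5}, we need the algebraic case in the following form.

\begin{thm}[{\cite{openai}, \cite[Theorem 1.1]{hjl}}]\label{alg}
The log canonical ring of a projective log smooth pair with rational boundary over an algebraically closed field of characteristic zero is finitely generated.
\end{thm}

The cited theorem says that a complex projective log canonical pair with pseudo-effective log canonical divisor has a good minimal model. This gives Theorem \ref{alg} over $\mathbb C$, and the general case follows by the Lefschetz principle. In dimension at most four, \cite{fujino} is sufficient.

\section{An irregular threefold}\label{sec3}

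In this section and the next one, $K=\mathbb Q_p(\sqrt p)$. Its ring of integers is $O=\mathbb Z_p[\sqrt p]$, and its residue field is $\mathbb F_p$. We choose positive integers $a,b$ solving Pell's equation $a^2-pb^2=1$, and we put
$$
\varepsilon=a+b\sqrt p.
$$
This is a unit of $O$. It is not a root of unity, since it has a real conjugate greater than one.

\begin{prop}\label{abeloid}
There are a two-dimensional manifold $A$ over $K$, a nowhere vanishing holomorphic $2$-form $\omega$ on $A$, and an automorphism $g$ of $A$ such that $g^*\omega=\varepsilon^2\omega$.
\end{prop}

\begin{proof}
By Honda--Tate theory, the Weil number $\sqrt p$ corresponds to an abelian surface $A_0$ over $\mathbb F_p$ whose Frobenius endomorphism $\pi_0$ satisfies $\pi_0^2=p$ (see \cite{waterhouse}). Let $G$ be the Lubin--Tate formal $O$-module with
$$
[\sqrt p](T)=\sqrt p\,T+T^p
$$
(see \cite{lt}). It is a $p$-divisible group of height two and dimension one over $O$. On its special fiber $G_0$, the endomorphism $[\sqrt p]$ is the Frobenius.

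We claim that $A_0[p^\infty]\simeq G_0\times G_0$ over $\mathbb F_p$. The contravariant Dieudonn\'e module of either side is a free $\mathbb Z_p$-module of rank four. It carries $\mathbb Z_p$-linear operators $\mathsf F$ and $\mathsf V$ with $\mathsf F\mathsf V=p$, where $\mathsf F$ is induced by the Frobenius endomorphism. On both sides $\mathsf F^2=p$, and therefore $\mathsf V=\mathsf F$. Such a Dieudonn\'e module is simply a torsion-free module of rank two over the discrete valuation ring $\mathbb Z_p[\mathsf F]\simeq O$. It is therefore free, and the claim follows.

We fix such an isomorphism. It is defined over $\mathbb F_p$, so it identifies $\pi_0$ with $[\sqrt p]\times[\sqrt p]$.

The Serre--Tate theorem \cite[Theorem 1.2.1]{katz} says that lifting an abelian variety, or a homomorphism, from $\mathbb F_p$ to $O/p^kO$ is equivalent to lifting the corresponding $p$-divisible group, or homomorphism of $p$-divisible groups. We apply it for all $k$. We obtain a formal abelian scheme $\mathcal A$ over $O$ which lifts $A_0$ and has $p$-divisible group $G\times G$. We also obtain an endomorphism $\Pi$ of $\mathcal A$ which lifts $\pi_0$ and induces $[\sqrt p]\times[\sqrt p]$. Thus $\Pi^2=p$, and $\Pi$ acts on
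$$
\Lie\mathcal A=\Lie G\oplus\Lie G
$$
as the scalar $\sqrt p$.

Put $g=a+b\Pi$. This is an automorphism of $\mathcal A$, with inverse $a-b\Pi$. It acts on $\Lie\mathcal A$ as the scalar $\varepsilon$.

Let $A$ be the rigid generic fiber of $\mathcal A$. It is smooth and geometrically connected, and it is proper by \cite{lutkebohmert}. A nonzero translation invariant $2$-form $\omega$ on $A$ vanishes nowhere and satisfies $g^*\omega=\varepsilon^2\omega$.
\end{proof}

\begin{rem}
The surface $A$ is not algebraic. Indeed, an automorphism of a smooth proper algebraic variety in characteristic zero acts on its canonical forms with finite order.
\end{rem}

\begin{proof}[Proof of {\em Theorem \ref{irr}}]
Let $C=\mathbb G_m/p^{\mathbb Z}$ be the Tate curve. We define
$$
V=(A\times\mathbb G_m)/\langle\gamma\rangle,\qquad \gamma(x,z)=(g(x),pz),
$$
and let $h:V\to C$ be the projection. This quotient is constructed by gluing. The annuli
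$$
U_1=\{|\sqrt p|\leq|z|\leq 1\},\qquad U_2=\{|p|\leq|z|\leq|\sqrt p|\}
$$
form an admissible covering of $C$, and they meet in two disjoint circles. We glue $A\times U_1$ and $A\times U_2$ by the identity over one circle and by $\gamma$ over the other. So $h$ is locally a product with fiber $A$. In particular, $V$ is a manifold and $h_*\mathcal O_V=\mathcal O_C$.

The local product structure shows that $M=h_*\mathcal O_V(K_V)$ is a line bundle and that $h^*M\simeq\mathcal O_V(K_V)$. By GAGA, $M$ is algebraic.

For $m\in\mathbb Z$, a section of $M^{\otimes m}$ is a $\gamma$-invariant tensor
$$
\varphi(z)\Bigl(\omega\wedge\frac{dz}{z}\Bigr)^{\otimes m},
$$
where $\varphi=\sum_{k\in\mathbb Z}c_kz^k$ is analytic on $\mathbb G_m$. Invariance means that
$$
(\varepsilon^{2m}p^k-1)c_k=0\qquad\text{for every }k.
$$
Suppose that $c_k\neq 0$. Taking absolute values gives $k=0$. Then $\varepsilon^{2m}=1$, and so $m=0$.

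Hence $H^0(C,M^{\otimes m})=0$ for all $m\neq 0$. By the Riemann--Roch theorem, $M$ has degree zero, and it has infinite order. Finally, the Leray spectral sequence embeds $H^1(C,\mathcal O_C)$ in $H^1(V,\mathcal O_V)$.
\end{proof}

\section{Log canonical ring}\label{sec4}

We keep the notation of Section \ref{sec3}.

\begin{proof}[Proof of {\em Theorem \ref{main}}]
Let $L$ be a line bundle of degree three on $C$. Consider the ruled surface
$$
\tau:Z=\mathbb P_C(\mathcal O_C\oplus L)\longrightarrow C
$$
with tautological divisor $\xi$, so that $\tau_*\mathcal O_Z(m\xi)=\bigoplus_{j=0}^mL^{\otimes j}$. The linear system $|\xi|$ is free, and $\xi^2=3$.

Let $C_0$ be the section given by the quotient $\mathcal O_C\oplus L\to\mathcal O_C$. In additive notation,
$$
K_Z\sim-2\xi+\tau^*L,\qquad C_0\sim\xi-\tau^*L,\qquad \xi|_{C_0}\sim 0.
$$
A general member $H\in|2\xi|$ is smooth and disjoint from $C_0$. So $C_0+H$ is a smooth divisor, and
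$$
K_Z+C_0+H\sim\xi.
$$

We put
$$
X=Z\times_CV,\qquad B=f^*(C_0+H),
$$
where $f:X\to Z$ is the projection. The morphism $f$ is locally a product with fiber $A$. Hence $X$ is a four-dimensional manifold, $B$ is smooth, and $f_*\mathcal O_X=\mathcal O_Z$. Since $K_C\sim 0$, the relative canonical bundle of $f$ is $f^*\tau^*M$. Therefore
$$
K_X+B\sim f^*(\xi+\tau^*M).
$$
The divisor $\xi+\tau^*M$ is numerically equivalent to $\xi$, so it is nef and big. This proves (i).

By the projection formula, the log canonical ring is bigraded:
$$
R(X,K_X+B)=\bigoplus_{0\leq j\leq m}R_{m,j},\qquad
R_{m,j}=H^0(C,L^{\otimes j}\otimes M^{\otimes m}).
$$
For $m>0$, Theorem \ref{irr} and the Riemann--Roch theorem give
\begin{equation}\label{dims}
R_{m,0}=0,\qquad \dim R_{m,j}=3j\quad(1\leq j\leq m).
\end{equation}
Restriction to $C_0$ is the projection onto $R_{m,0}$. Hence $f^{-1}(C_0)$ lies in the base locus of $|m(K_X+B)|$ for every $m>0$. This proves (ii).

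By (\ref{dims}), a product of two elements of positive degree lies in $\bigoplus_{j\geq 2}R_{m,j}$. So no nonzero element of $R_{m,1}$ belongs to the subring generated in degrees less than $m$. At least three new generators are needed in each degree $m>0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{range} (2)}]
Let $(X,B)$ be the pair just constructed. Let $Y$ be a product of $\kappa-2$ curves of genus two and $n-\kappa-2$ elliptic curves. Then $(X\times Y,B\times Y)$ is a log smooth pair of dimension $n$. Its log canonical divisor is nef and has Iitaka dimension $\kappa$. Its log canonical ring is
$$
\bigoplus_{0\leq j\leq m}R_{m,j}\otimes H^0(Y,\mathcal O_Y(mK_Y)).
$$
All the plurigenera of $Y$ are positive. So, for $m>0$, the summand with $j=0$ is zero and the summand with $j=1$ is not. As above, the ring is not finitely generated. These properties persist under every complete extension of the ground field, by Remark \ref{found} (a).
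\end{proof}

\section{Finite generation in the remaining cases}\label{sec5}

This section proves Theorem \ref{range} (1). By Remark \ref{found} (a), we may assume that $K$ is algebraically closed, and we do so from now on.

By a {\em fibration} we mean a morphism $f:X\to Z$ from a manifold onto a normal projective variety such that $f_*\mathcal O_X=\mathcal O_Z$. Finitely many meromorphic functions on $X$ define, after a modification, a morphism to a product of projective lines. Its Stein factorization is a fibration, by GAGA. The dimension of the base is the transcendence degree of the field generated by these functions.

We begin with two lemmas on fibrations.

\begin{lem}\label{descend}
Let $f:X\to Z$ be a fibration and $\varphi$ a meromorphic function on $X$. Assume that no pole of $\varphi$ dominates $Z$, or that $\varphi$ is algebraic over $K(Z)$. Then $\varphi\in K(Z)$.
\end{lem}

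\begin{proof}
Let $D$ be the polar divisor of $\varphi$, and assume that $f(D)\neq Z$. The sheaf $f_*\mathcal O_X(D)$ is coherent, hence algebraic, and it equals $\mathcal O_Z$ outside $f(D)$. So the ratio of its global sections $\varphi$ and $1$ is a rational function on $Z$.

If $\varphi$ is algebraic over $K(Z)$, then it is integral over $\mathcal O_Z(U)$ for some dense affine open subset $U$. Since $X$ is normal, $\varphi$ has no poles over $U$, and the first case applies.
\end{proof}

Let $f:X\to Z$ be a fibration and $Z'\to Z$ a projective birational morphism. There is a modification $X'$ of $X$ which maps to $Z'$. The {\em center} on $Z'$ of a prime divisor $E\subset X$ is the image of its strict transform on $X'$.

The next lemma is a version of Zariski's lemma on divisorial valuations.

\begin{lem}\label{center}
Let $f:X\to Z$ be a fibration, and let $E_1,\dots,E_r$ be prime divisors on $X$ which do not dominate $Z$. Then there is a projective resolution $Z'\to Z$ on which the center of every $E_i$ is a divisor. It can be chosen to be an isomorphism over the smooth locus of $Z\setminus\bigcup f(E_i)$.
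\end{lem}

\begin{proof}
A divisorial center stays divisorial on higher models. So it is enough to treat one divisor $E$. Put $d=\dim Z$.

For a resolution $Z'\to Z$, the meromorphic map $f':X\dashrightarrow Z'$ is holomorphic outside a closed analytic subset of codimension at least two. The homomorphism $f'^*\Omega^d_{Z'}\to\Omega^d_X$ is nonzero by Remark \ref{found} (d). Let $a(Z')\geq 0$ be its order of vanishing along $E$.

Suppose that the center of $E$ on $Z'$ has codimension at least two. Let $Z''$ be a resolution of the blow-up of this center. The center of $E$ on $Z''$ lies in the exceptional locus, which is the support of the effective divisor $K_{Z''/Z'}$. Hence
$$
a(Z'')=a(Z')-\ord_E(K_{Z''/Z'})<a(Z').
$$
This can happen only finitely many times.
\end{proof}

\begin{prop}\label{moishezon}
Let $(X,B)$ be a log smooth pair of dimension $n$. If $X$ has $n$ algebraically independent meromorphic functions, then $R(X,K_X+B)$ is finitely generated.
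\end{prop}

\begin{proof}
After a modification, there is a fibration $f:X\to Z$ with $\dim Z=n$. It is an isomorphism outside a closed subset of codimension at least two in $Z$. In particular, it has only finitely many exceptional divisors. By Lemma \ref{center}, there is a resolution $Z'\to Z$ on which every prime divisor of $X$ appears as a divisor.

We define a boundary $B'$ on $Z'$ as follows. A prime divisor $E$ which comes from $X$ gets the coefficient $b_E$. The other prime divisors are exceptional over $Z$, and they get the coefficient one. After further blow-ups, we may assume that $(Z',B')$ is log smooth.

We identify the meromorphic pluricanonical forms on $X$ and $Z'$ through a modification of $X$ which maps to $Z'$. The conditions defining $R(Z',K_{Z'}+B')$ are those defining $R(X,K_X+B)$, together with $\ell_E(s)\geq 0$ for the divisors $E$ which do not come from $X$. The extra conditions hold automatically, by (\ref{lc}). So the two rings coincide. We conclude by GAGA and Theorem \ref{alg}.
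\end{proof}

\begin{prop}\label{elliptic}
Let $(X,B)$ be a log smooth pair and $f:X\to Z$ a fibration with $\dim Z=\dim X-1$. Then $R(X,K_X+B)$ is finitely generated.
\end{prop}

\begin{proof}
Suppose first that some line bundle $N$ on $X$ has positive degree on the general fiber. For large $k$, the sheaf $f_*N^{\otimes k}$ has rank at least two. After twisting by an ample line bundle on $Z$, it has two global sections which are linearly independent over $K(Z)$. By Lemma \ref{descend}, their ratio is transcendental over $K(Z)$. So Proposition \ref{moishezon} applies.

We may therefore assume that every line bundle has degree zero on the general fiber. Then the general fiber has genus one, and no divisor on $X$ dominates $Z$. By Lemma \ref{descend}, every meromorphic function on $X$ lies in $K(Z)$.

We choose a smooth dense Zariski open subset $Z^\circ\subset Z$ such that $f$ is smooth on $X^\circ=f^{-1}(Z^\circ)$ and $B$ does not meet $X^\circ$.

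Let $F$ be a curve of genus one. Choose an origin and a Weierstrass equation, with discriminant $\delta$ and invariant differential $\eta$. The $j$-invariant and the nowhere vanishing $12$-canonical form $\delta\eta^{\otimes 12}$ do not depend on these choices. Applying this to the fibers of $f$, we obtain a function $j$ on $X^\circ$ and a nowhere vanishing section $\psi$ of $(\Omega^1_{X^\circ/Z^\circ})^{\otimes 12}$.

\begin{cla}\label{cla1}
Both $j$ and $\psi$ are holomorphic on $X^\circ$ and meromorphic on $X$.
\end{cla}

\begin{proof}[Proof of {\em Claim \ref{cla1}}]
Let $q:X\times_ZX\to X$ be the first projection, and let $I$ be the ideal of the diagonal. Over $X^\circ$, the morphism $q$ is a family of elliptic curves, with the diagonal as zero section. It has local Weierstrass equations there, which gives the first assertion.

The sheaves
$$
\mathcal E_k=q_*\mathcal Hom(I^{\otimes k},\mathcal O_{X\times_ZX})
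$$
are coherent on $X$. Over $X^\circ$, they are the sheaves of functions with a pole of order at most $k$ along the zero section. The natural maps $\mathcal E_k\to\mathcal E_{k+1}$, the multiplication maps, and the leading coefficient maps
$$
\mathcal E_k\longrightarrow\mathcal Hom((\Omega^1_{X/Z})^{\otimes k},\mathcal O_X)
$$
are all homomorphisms of coherent sheaves on $X$.

Take a connected affinoid open subset of $X$, and tensor these modules with its field of fractions. The usual construction gives $x\in\mathcal E_2$ and $y\in\mathcal E_3$ satisfying a Weierstrass equation with coefficients in this field. The differential $\eta$ along the zero section is, up to sign, the ratio of the leading coefficients of $x$ and $y$. So $j$, $\delta$, and $\eta$ are meromorphic on this affinoid.
\end{proof}

In particular, $j\in K(Z)$, and $j$ is regular on $Z^\circ$. We apply Lemma \ref{center} to the prime divisors contained in $X\setminus X^\circ$, and then blow up further. We obtain a resolution $Z'\to Z$, which is an isomorphism over $Z^\circ$, with the following properties:
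\begin{itemize}
\item every prime divisor on $X$ has a divisorial center on $Z'$;
\item $j$ defines a morphism $Z'\to\mathbb P^1$;
\item $\Sigma=Z'\setminus Z^\circ$ is a simple normal crossing divisor.
\end{itemize}
Let $X'\to X$ be a modification, which is an isomorphism over $X^\circ$, such that $f':X'\to Z'$ is a morphism and $f'^{-1}(\Sigma)$ has simple normal crossing support.

We regard $\psi$ as a meromorphic section of $\mathcal O_{X'}(12K_{X'/Z'})$. Let $E\subset X'$ be a prime divisor which dominates a prime divisor $P\subset Z'$. We put
$$
e_E=\ord_E(f'^*P),\qquad w_E=\frac{\ord_E\psi}{12}+1-e_E,
$$
and
$$
\mu_P=\frac1{12}\max\{0,-\ord_Pj\}.
$$

\begin{cla}\label{cla2}
For every prime divisor $P$ on $Z'$, the minimum of $w_E/e_E$ over the prime divisors $E\subset X'$ dominating $P$ is $\mu_P$.
\end{cla}

\begin{proof}[Proof of {\em Claim \ref{cla2}}]
We reduce this to Kodaira's canonical bundle formula (see \cite{fujita} and \cite{kollar}).

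Take a small disc $T$ meeting $P$ transversally at a general point $z$. Then $S=f'^{-1}(T)$ is a smooth surface, and its central fiber has simple normal crossing support. The numbers in the claim can be computed on $S\to T$.

On each component of the central fiber, choose a general point. Near it, $S\to T$ has the form $(x,y)\mapsto x^e$. After shrinking $T$, the curve $\{y=0\}$ is finite over $T$, and hence is a closed divisor on $S$. The sum of these divisors is ample on the central fiber. By \cite[Section 3.2]{conrad2}, the morphism $S\to T$ is projective after shrinking $T$ again. By GAGA, it is an algebraic elliptic fibration.

The number $1+\min_E w_E/e_E$ is the log canonical threshold of the central fiber with respect to the sub-pair $(S,-\frac1{12}\dv\psi)$. This sub-pair is crepant to the corresponding one on the relatively minimal model of $S\to T$. So we may compute on that model.

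For a fiber of type ${}_eI_\nu$ with $e\geq 1$, every component has multiplicity $e$, and $\psi$ vanishes along it to order $12(e-1)+e\nu$. The reduced fiber is smooth or nodal, so the threshold is $1+\nu/12$.

For the other types, $\dv\psi$ is $d$ times the fiber, where $d$ is the order of the minimal discriminant. The threshold is $c+d/12$, where $c$ is the ordinary log canonical threshold of the fiber:
$$
\begin{array}{c|ccccccc}
 & I_\nu^* & II & III & IV & IV^* & III^* & II^*\\ \hline
c & 1/2 & 5/6 & 3/4 & 2/3 & 1/3 & 1/4 & 1/6\\
d & \nu+6 & 2 & 3 & 4 & 8 & 9 & 10
\end{array}
$$
The function $j$ has a pole of order $\nu$ for the types ${}_eI_\nu$ and $I_\nu^*$, and it is regular for the others. So the threshold is $1+\mu_P$ in every case.
\end{proof}

Every nonzero meromorphic $12m$-canonical form on $X$ can be written uniquely as $s=f'^*\theta\otimes\psi^{\otimes m}$, where $\theta$ is a rational $12m$-canonical form on $Z'$. For $E$ dominating $P$, we have
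\begin{equation}\label{orders}
\ell_E(s)=e_E\,\ell_P(\theta)+w_E.
\end{equation}
Let $t_P$ be the maximum of $0$ and of the numbers
$$
\frac{1-b_E-w_E}{e_E}+\mu_P,
$$
where $E$ runs over the prime divisors of $X$ with center $P$. By Claim \ref{cla2}, $t_P$ is a rational number in $[0,1]$. If $P\not\subset\Sigma$, then $t_P=1$.

We assert that $s\in R_{12m}$ if and only if
\begin{equation}\label{base}
\ell_P(\theta)+\mu_P\geq t_P\qquad\text{for every prime divisor }P\subset Z'.
\end{equation}
Indeed, by (\ref{orders}), the inequalities (\ref{base}) are equivalent to the following two conditions: $\ell_E(s)\geq 1-b_E$ for all $E\subset X$, and $\ell_P(\theta)+\mu_P\geq 0$ for all $P$. The first condition says that $s\in R_{12m}$. It implies the second one, by applying (\ref{lc}) to a divisor which attains the minimum in Claim \ref{cla2}.

Put $\Delta=\sum_P(1-t_P)P$. This is a boundary supported on $\Sigma$. By (\ref{base}), the correspondence $s\mapsto\theta$ identifies the twelfth Veronese subring of $R(X,K_X+B)$ with that of the section ring of
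$$
K_{Z'}+\Delta+\sum_P\mu_PP.
$$
Let $J$ be a general fiber of $j:Z'\to\mathbb P^1$, or let $J=0$ if $j$ is constant. Then $12\sum_P\mu_PP\sim J$, and $(Z',\Delta+\frac1{12}J)$ is a projective log smooth pair. Theorem \ref{alg} and Lemma \ref{veronese} complete the proof.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{range} (1)}]
Put $\kappa=\kappa(X,K_X+B)$. If $\kappa=-\infty$, the ring is $K$. If $\kappa=0$, then $\dim R_m\leq 1$ for all $m$. So some Veronese subring is a polynomial ring in one variable, and Lemma \ref{veronese} applies.

Assume that $\kappa\geq 1$. Choose $d$ such that $dB$ is integral and the image of the map defined by $R_d$ has dimension $\kappa$. After a modification, the Stein factorization of this map is a fibration $f:X\to Z$ with $\dim Z=\kappa$. The case $\kappa=n$ follows from Proposition \ref{moishezon}, and the case $\kappa=n-1$ follows from Proposition \ref{elliptic}.

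It remains to treat $\kappa=1$. Then $Z$ is a smooth projective curve. Choose a nonzero $s\in R_d$, and put $D=\dv(s)+dB\geq 0$. For $s'\in R_{dm}$, the ratio $s'/s^m$ is algebraic over $K(Z)$, since otherwise we would have $\kappa\geq 2$. So it lies in $K(Z)$, by Lemma \ref{descend}.

Define an effective $\mathbb Q$-divisor on $Z$ by
$$
D_Z=\sum_{P\in Z}\Bigl(\min_{E\subset f^{-1}(P)}\frac{\ord_ED}{\ord_Ef^*P}\Bigr)P.
$$
For a nonzero $\varphi\in K(Z)$, the conditions $f^*\dv(\varphi)+mD\geq 0$ and $\dv(\varphi)+mD_Z\geq 0$ are equivalent. Hence
$$
\bigoplus_{m\geq 0}R_{dm}\simeq\bigoplus_{m\geq 0}H^0(Z,\mathcal O_Z(\lfloor mD_Z\rfloor)).
$$
Since $\kappa=1$, the divisor $D_Z$ is nonzero, and so it is ample. The ring is therefore finitely generated by Lemma \ref{veronese}.
\end{proof}

\subsection{Appendix}
We record two questions which our arguments do not answer. Proposition \ref{abeloid} uses the Frobenius endomorphism of the special fiber, so the construction is not available over a field such as $\mathbb C((t))$.

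\begin{prob}
Assume that the residue field of $K$ has characteristic zero. Is the log canonical ring of every log smooth pair over $K$ finitely generated?
\end{prob}

The automorphism $g$ has infinite order, so it preserves no polarization of $A_0$. The existence of a formal model with projective special fiber is a natural analogue of the K\"ahler condition (cf.~\cite{petrov}).

\begin{prob}
Let $(X,B)$ be a log smooth pair over a $p$-adic field. Assume that $X$ has a formal model with projective special fiber. Is $R(X,K_X+B)$ finitely generated?
\end{prob}

\end{document}
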